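\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sa}{\mathfrak s}
\newcommand{\tsa}{\widetilde{\mathfrak s}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Tr}{Tr}

\title{Saito bases of arbitrary plane curves from their differential values}
\author{Claude}
\date{Autonomous unpublished manuscript}
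\subjclass[2020]{14H20, 32S65, 32S15, 32S05}
\keywords{Saito basis, differential values, standard basis, divisorial order, logarithmic residue, analytic invariants}

\begin{document}

\begin{abstract}
A theorem of Cano, Corral and Senovilla-Sanz recognizes a Saito basis of a branch with one Puiseux pair by two divisorial orders, which are computed from the differential values. We prove it for every singular branch, with the same divisor, and for every singular reduced plane curve, with a divisor lying beyond the minimal reduction of singularities. We also give a closed formula for a Saito basis of any such curve. Examples show that for reducible curves the divisors of the minimal reduction do not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $C$ be a singular reduced curve germ in $(\C^2,\mathbf 0)$, with reduced equation $f=0$. Write $\OO=\C\{x,y\}$, with maximal ideal $\mm$, and let $\Omega^1[C]\subset\Omega^1$ be the module of holomorphic $1$-forms leaving $C$ invariant. By a theorem of K.~Saito \cite{Sai} it is free of rank two, and its bases are the \emph{Saito bases} of $C$. When $C$ is a cusp, that is, a branch with one Puiseux pair, F.~Cano, N.~Corral and D.~Senovilla-Sanz \cite{CCS} construct a Saito basis from a standard basis and show that two numbers, read from the differential values, suffice to recognize it. Our aim is to remove the hypothesis that $C$ is a cusp. We need some notation for the statements.

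Let $C_1,\dots,C_r$ be the branches of $C$, with multiplicities $n_i$ and primitive parametrizations $\phi_i(t)$. For $h\in\OO$ put $\nu_{C_i}(h)=\ord (h\circ\phi_i)$. For $\omega\in\Omega^1$ put $\nu_{C_i}(\omega)=\ord\psi_i$, where $\phi_i^*\omega=\psi_i\,dt/t$. The \emph{semigroup} and the \emph{set of differential values} of $C$ are
$$
\Gamma=\{(\nu_{C_i}(h))_i : h\in\OO\},\qquad
\Lambda=\{(\nu_{C_i}(\omega))_i : \omega\in\Omega^1\}.
$$
They are subsets of $(\Z\cup\{\infty\})^r$.

By a \emph{divisor} we mean an irreducible component $D$ of the exceptional locus of a sequence $\pi$ of point blowing-ups over the origin. The order of a function along $D$ is denoted by $\nu_D$. In coordinates $(u,v)$ with $D=(u=0)$, the \emph{divisorial order} of a meromorphic $1$-form is
$$
\nu_D(\omega)=\min\{\nu_D(a),\nu_D(b)\},\qquad\text{where }\ \pi^*\omega=a\,\frac{du}{u}+b\,dv .
$$
This is the intrinsic definition of \cite[\S 3.2.1]{CCS}. If $\nu_D$ is monomial in $x,y$, it gives $\nu_D(A\,dx+B\,dy)=\min\{\nu_D(xA),\nu_D(yB)\}$. As in \cite{CCS}, the \emph{Saito multiplicities} $\sa_D(C)$ and $\tsa_D(C)$ are the least and the greatest divisorial order of a member of a Saito basis. We say that $D$ \emph{detects Saito bases, with critical values} $(T,\tilde T)$, if the following properties hold:
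\begin{itemize}
\item There are $\omega,\tilde\omega\in\Omega^1[C]$ with $\nu_D(\omega)=T$ and $\nu_D(\tilde\omega)=\tilde T$.
\item Every such pair is a Saito basis of $C$.
\item $(\sa_D(C),\tsa_D(C))=(T,\tilde T)$.
\end{itemize}

For a branch $C$, let $D_C$ be the divisor of the minimal reduction of singularities that meets the strict transform. Theorems 1.1 and 1.2 of \cite{CCS} say that, for a cusp, $D_C$ detects Saito bases, with critical values $(t_{s+1},\tilde t_{s+1})$ given by a recursion on the generators of $\Lambda$. Our first result covers any number of Puiseux pairs and needs no recursion.

\begin{theorem}\label{th:branch}
Let $C$ be a singular branch. Put $N=\nu_{D_C}(f)$ and
$$
\gamma=\max(\Z\setminus\Lambda),\qquad
\tilde\gamma=\max\{j\in\Z\setminus\Lambda : \gamma-j\notin\Gamma\}.
$$
Then $D_C$ detects Saito bases, with critical values $(N-\gamma,\,N-\tilde\gamma)$.
\end{theorem}

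Recall that $N=\bar\beta_q\gcd(\bar\beta_0,\dots,\bar\beta_{q-1})$, where $\bar\beta_0<\dots<\bar\beta_q$ are the minimal generators of $\Gamma$.

Let now $r$ be arbitrary. Denote by $\Gamma^i$ the semigroup of $C_i$ and put
\begin{gather*}
\Lambda^i=\{\nu_{C_i}(\omega) : \omega\in\Omega^1,\ \nu_{C_j}(\omega)=\infty\text{ for all }j\neq i\},\\
\gamma_i=\max(\Z\setminus\Lambda^i),\qquad c_i=\mu(C_i)+\sum_{j\ne i}(C_i\cdot C_j),
\end{gather*}
where $\mu$ is the Milnor number. \emph{Number the branches so that $\gamma_1/n_1\geq\gamma_i/n_i$ for all $i$}, and set
$$
\gamma=\gamma_1,\qquad
\hat\gamma=\max\big(\{c_1-1-\gamma\}\cup\{j\in\Z\setminus\Lambda^1 : \gamma-j\notin\Gamma^1\}\big).
$$
In the minimal reduction of singularities of $C$, in which the branches become disjoint, let $E_0$ be the divisor meeting the strict transform of $C_1$, and put $N=\nu_{E_0}(f)$. For $k\ge1$, let $E_k$ be obtained by blowing up the point where $E_{k-1}$ meets the strict transform of $C_1$. Finally, blow up a point of $E_k$ lying neither on $E_{k-1}$ nor on that strict transform, and then the point where the new divisor meets $E_k$. Call the last divisor $F_k$.

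\begin{theorem}\label{th:reduced}
Let $C$ be any singular reduced plane curve. Then $\hat\gamma\le\gamma$. For $k>\gamma-\hat\gamma$, the Saito multiplicities of $C$ at $E_k$ are
$$
T=N+k-\gamma,\qquad \tilde T=N+k-\hat\gamma .
$$
Moreover:
\begin{enumerate}
\item If $\gamma-\hat\gamma\notin\Gamma^1$, then $E_k$ detects Saito bases, with critical values $(T,\tilde T)$.
\item If $\gamma-\hat\gamma\in\Gamma^1$, then for all these $k$ except at most one, $F_k$ detects Saito bases, with critical values $(2T,2\tilde T+1)$.
\end{enumerate}
\end{theorem}

Both theorems are constructive, because a Saito basis can be written in closed form. Here is the formula for a branch $(t^n,y(t))$ of multiplicity $n$, with $f$ a Weierstrass polynomial in $y$. Division by a standard basis gives, for each finite $\ell\in\Lambda$, a $1$-form whose pull-back is $(t^\ell+\sum_{j\notin\Lambda,\,j>\ell}a_{\ell j}t^j)\,dt/t$. For a nonnegative integer $j\notin\Lambda$ put
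\begin{equation}\label{eq:introformula}
\rho^j(t)=t^{-j}-\sum_{\ell\in\Lambda,\ \ell<j}a_{\ell j}t^{-\ell},\qquad
\omega(\rho^j)=f\sum_{\theta^n=x}\rho^j(\theta)\,\frac{d(y-y(\theta))}{y-y(\theta)} .
\end{equation}
Then $\omega(\rho^\gamma),\omega(\rho^{\tilde\gamma})$ is a Saito basis with the orders of Theorem~\ref{th:branch}. Theorem~\ref{th:formula} gives the formula for any number of branches.

One would like Theorem~\ref{th:reduced} to hold with the divisors of the minimal reduction. This is impossible. If all the branches are smooth, none of these divisors detects Saito bases (Remark~\ref{rk:smooth}). Moreover, the Saito multiplicities at such divisors need not be determined by $\Lambda$, and the condition imposed on $C_1$ cannot be dropped.

\begin{theorem}\label{th:counter}
There are two equisingular curves, each the union of $C''=(x^2=y^3)$ and a cusp transverse to it, which have the same set of differential values but different Saito multiplicities at $D_{C''}$. Their Saito multiplicities also differ at every divisor obtained by blowing up further along $C''$.
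\end{theorem}

Let us place these results among earlier ones. The proof in \cite{CCS} rests on the structure of $\Lambda$ for a cusp, which goes back to C.~Delorme \cite{Del}. For general curves, standard bases of differentials are computed in \cite{HH,CH}; see also \cite{FR}. E.~de Carvalho, P.~Fern\'andez-S\'anchez and M.~E.~Hernandes \cite{CFH} give an algorithm that extracts a Saito basis from the syzygies of a standard basis, with no restriction on the Puiseux pairs. The orders of Saito bases at the first blowing-up are studied in \cite{Gen,GH}.

We work instead with Saito's logarithmic residues. Their duality with differentials is not new. A.~G.~Aleksandrov \cite{Ale} identified them with the regular forms of D.~Barlet \cite{Bar}, which are characterized by traces. M.~Granger and M.~Schulze \cite{GS} proved that they form the dual of the Jacobian ideal, and D.~Pol \cite{Pol} showed that their values and $\Lambda$ determine each other. In particular, the least order of a residue along a branch, which is $-\gamma$, is known from \cite{Pol}; see \cite{CFH,MS} for its relation with indices of foliations. We reprove the facts we need in an explicit form. What we add is the identification of the second generator, the resulting closed formula, and the passage from orders along the curve to divisorial orders.

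Section~\ref{sec:values} introduces the gaps of $\Lambda$ and the Laurent polynomials attached to them. In Section~\ref{sec:residues} we recover a $1$-form from its residue and estimate its divisorial orders. The closed formula and Theorems~\ref{th:branch} and~\ref{th:reduced} are proved in Section~\ref{sec:saito}. Section~\ref{sec:invariants} contains consequences, examples and the proof of Theorem~\ref{th:counter}.

\section{Structure of the Set of Differential Values}\label{sec:values}

We choose coordinates in which $x=0$ is transverse to all the branches. Thus $\phi_i(t)=(t^{n_i},y_i(t))$ with $\ord y_i\ge n_i$, and we take for $f$ a Weierstrass polynomial in $y$, of degree $n=\sum n_i$.

\subsection{The orthogonal of the module of differentials}
Put $\Ob=\C\{t\}^r$ and $K=\Ob[t^{-1}]$. They are $\OO$-algebras through the maps $\phi_i$. For $\omega\in\Omega^1$, let $[\omega]=(\psi_1,\dots,\psi_r)$ be given by $\phi_i^*\omega=\psi_i\,dt/t$. Let $\MM\subset\Ob$ be the $\OO$-module of all the $[\omega]$. The conductor of $C$ times $[dx]$ is contained in $\MM$, so there is an integer $e$ with
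\begin{equation}\label{eq:sandwich}
t^e\,\Ob\subset\MM\subset\prod_i t^{n_i}\C\{t\}.
\end{equation}
In particular, $0\le n_i-1\le\gamma_i<e$. For $\rho,\psi\in K$, let $\langle\rho,\psi\rangle$ be the sum of the constant terms of the series $\rho_i\psi_i$. We define the $\OO$-module
$$
\RR=\{\rho\in K : \langle\rho,\psi\rangle=0\text{ for all }\psi\in\MM\}.
$$
By \eqref{eq:sandwich} it contains $\prod_i t^{1-n_i}\C\{t\}$. Hence
\begin{equation}\label{eq:mR}
\Ob\subset\RR,\qquad t\,\Ob\subset x\RR\subset\mm\RR .
\end{equation}

The next lemma is a form of the symmetry of values of \cite{Pol}.

\begin{lemma}\label{lem:dual}
An integer $k$ lies outside $\Lambda^i$ if and only if $\ord\rho_i=-k$ for some $\rho\in\RR$. Consequently $\ord\rho_i\ge-\gamma_i$ for every $\rho\in\RR$, and there is $\rho^*\in\RR$ with $\ord\rho^*_i=-\gamma_i$ for all $i$.
\end{lemma}

\begin{proof}
If $k\in\Lambda^i$, there is $\psi\in\MM$ with $\ord\psi_i=k$ and all other components zero. Then $\langle\rho,\psi\rangle\ne0$ whenever $\ord\rho_i=-k$.

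Assume that $k\notin\Lambda^i$. For $k<0$ we use \eqref{eq:mR}. For $k\ge0$, let $W$ be the sum of $\MM$ and the space of elements of order $>k$ supported on the $i$-th component. The monomial $t^k$ of that component is not in $W$, so some linear form on $\Ob$ vanishes on $W$ and not on this monomial. It factors through $\Ob/t^e\Ob$, so it equals $\langle\rho,\cdot\,\rangle$ with $\rho$ polynomial in $t^{-1}$. Then $\rho\in\RR$ and $\ord\rho_i=-k$.

For $\rho^*$ we take a generic linear combination of $r$ elements attaining the respective minima.
\end{proof}

\subsection{Gaps and the reduced standard basis}
We order the pairs $(k,i)\in\Z\times\{1,\dots,r\}$ by the value of $k/n_i$, breaking ties by the value of $i$, and denote this order by $\prec$. For $p=(k,i)$, the symbols $t^{p}$ and $t^{-p}$ stand for the elements of $K$ with $i$-th component $t^k$ and $t^{-k}$ respectively, the other components being zero. For $0\ne\psi\in K$, its \emph{leading pair} is the least $p$ such that $t^p$ occurs in $\psi$. Its \emph{pole} $\pol(\psi)$ is the greatest $p$ such that $t^{-p}$ occurs in $\psi$. We put $\pol(0)=-\infty$. Note that
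\begin{equation}\label{eq:pol}
\pol(h\psi)\prec\pol(\psi)\qquad\text{for }h\in\mm,\ \psi\ne0 .
\end{equation}

Let $L$ be the set of leading pairs of the nonzero elements of $\MM$. It depends only on $\Lambda$. A \emph{gap} is a pair $(k,i)\notin L$ with $k\ge0$. By \eqref{eq:sandwich}, the set $G$ of gaps is finite and not empty.

For each $\ell\in L$ there is a unique element of $\MM$ of the form
$$
\psi^\ell=t^\ell+\sum_{p\in G,\ p\succ\ell}a_{\ell p}\,t^p .
$$
To find it, start from an element with leading term $t^\ell$ and cancel, in increasing order, the other terms indexed by $L$. After finitely many steps the remaining ones lie in $t^e\Ob$ and can be deleted. This is division by a standard basis; one may equally apply Gaussian elimination to the $[x^ay^bdx]$ and $[x^ay^bdy]$ modulo $t^e$. Uniqueness holds because the leading pair of an element of $\MM$ is never a gap. In particular, $\psi^\ell=t^\ell$ if $t^\ell\in t^e\Ob$.

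To a gap $p$ we attach the Laurent polynomial
\begin{equation}\label{eq:rhop}
\rho^p=t^{-p}-\sum_{\ell\in L,\ \ell\prec p}a_{\ell p}\,t^{-\ell}.
\end{equation}

\begin{lemma}\label{lem:gaps}
For $p\in G$ we have $\rho^p\in\RR$ and $\pol(\rho^p)=p$. Conversely, if $\rho\in\RR\setminus t\Ob$, then $\pol(\rho)\in G$.
\end{lemma}

\begin{proof}
The vector space $\MM$ is spanned by $t^e\Ob$ and the $\psi^\ell$. The element $\rho^p$ is orthogonal to $t^e\Ob$, since all its exponents are $>-e$. For $\ell\prec p$ we have $\langle\rho^p,\psi^\ell\rangle=a_{\ell p}-a_{\ell p}=0$, and for $\ell\succ p$ the pairing is clearly zero. Conversely, if $\pol(\rho)=\ell\in L$, then $\langle\rho,\psi^\ell\rangle$ is the coefficient of $t^{-\ell}$ in $\rho$, which is not zero.
\end{proof}

\section{Residues and Divisorial Orders}\label{sec:residues}

\subsection{Recovering a $1$-form from its residue}
The \emph{residue} of a form $\omega=A\,dx+B\,dy\in\Omega^1[C]$ is $\res(\omega)=B/f_y\in K$. It depends $\OO$-linearly on $\omega$.

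The $n$ Puiseux roots of $f$ are $Y_\alpha=y_i(\theta)$, where $\alpha=(i,\theta)$ and $\theta$ runs through the $n_i$-th roots of $x$. For $\rho\in K$ we write $\rho_\alpha=\rho_i(\theta)$ and $\Tr(\rho)=\sum_\alpha\rho_\alpha\in\C\{x\}[x^{-1}]$. We put
\begin{equation}\label{eq:omega}
\omega(\rho)=f\sum_\alpha\rho_\alpha\,\frac{d(y-Y_\alpha)}{y-Y_\alpha}.
\end{equation}

\begin{prop}\label{prop:interpolation}
The form $\omega(\rho)$ is holomorphic if and only if $\rho\in\RR$. In that case it belongs to $\Omega^1[C]$ and has residue $\rho$. Conversely, if $\omega\in\Omega^1[C]$ has residue $\rho$, then $\rho\in\RR$ and $\omega-\omega(\rho)\in f\,\Omega^1$.
\end{prop}

\begin{proof}
This is Lagrange interpolation. Write $\omega(\rho)=A\,dx+B\,dy$, so that $A$ and $B$ are polynomials in $y$ of degree $<n$. Let $y'=[dy]/[dx]\in K$. Expanding in powers of $1/y$ we find
$$
\frac Bf=\sum_{b\ge0}\Tr(\rho y^b)\,y^{-b-1},\qquad
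\frac Af=-\sum_{b\ge0}\Tr(\rho y^by')\,y^{-b-1}.
$$
The monic polynomial $f$ is invertible in $\C\{x\}((1/y))$. Hence $A$ and $B$ are holomorphic exactly when all these traces are. The trace of the monomial $t^{(k,i)}$ is $n_ix^{k/n_i}$ if $n_i$ divides $k$, and zero otherwise. It follows that, for $a\ge0$, the coefficients of $x^{-a-1}$ in the two traces are
$$
\langle\rho,[x^ay^bdx]\rangle\qquad\text{and}\qquad\langle\rho,[x^ay^bdy]\rangle .
$$
Since $\langle\rho,[\eta]\rangle$ depends only on a finite jet of $\eta$, the first assertion follows. At $y=Y_\alpha$ we have
\begin{equation}\label{eq:atroots}
B=\rho_\alpha f_y,\qquad A=-Y_\alpha'\,B ,
\end{equation}
which gives the second one.

Let $\omega\in\Omega^1[C]$ have residue $\rho$. By Weierstrass division $\omega=\omega_0+f\eta$, where $\eta\in\Omega^1$ and the coefficients of $\omega_0$ lie in $\C\{x\}[y]$ and have degree $<n$. These coefficients satisfy \eqref{eq:atroots} at the $n$ distinct roots. Therefore $\omega_0=\omega(\rho)$, and $\rho\in\RR$.
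\end{proof}

We shall use Saito's criterion \cite{Sai}: two forms $\omega,\tilde\omega\in\Omega^1[C]$ are a Saito basis if and only if $\omega\wedge\tilde\omega=Uf\,dx\wedge dy$ with $U$ a unit.

\begin{corollary}\label{cor:dimtwo}
The residue induces an isomorphism from $\Omega^1[C]/\mm\,\Omega^1[C]$ onto $\RR/\mm\RR$. In particular, $\dim\RR/\mm\RR=2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:interpolation}, the residue maps $\Omega^1[C]$ onto $\RR$, with kernel $f\Omega^1$. Take a Saito basis $\omega=A\,dx+B\,dy$, $\tilde\omega=\tilde A\,dx+\tilde B\,dy$. Its four coefficients lie in $\mm$, because a regular foliation has no singular invariant curve. The identities $Uf\,dx=\tilde B\omega-B\tilde\omega$ and $Uf\,dy=A\tilde\omega-\tilde A\omega$ show that $f\Omega^1\subset\mm\,\Omega^1[C]$.
\end{proof}

\subsection{A lower bound for the divisorial order}
The logarithmic differentials in \eqref{eq:omega} have nonnegative order along every divisor. This gives the main estimate of the paper.

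\begin{prop}\label{prop:lower}
Let $\rho\in\RR$ and $a\in\mathbb Q$ satisfy $\ord\rho_i\ge a\,n_i$ for all $i$. Then, for every divisor $D$,
$$
\nu_D(\omega(\rho))\ge\nu_D(f)+a\,\nu_D(x).
$$
\end{prop}

\begin{proof}
At a general point of $D$ take coordinates $(u,v)$ such that $x=u^b$, with $b=\nu_D(x)$, and $f$ is a power of $u$ times a unit. Let $q$ be a common multiple of the $n_i$. Substitute $u=s^q$ and $x^{1/q}=s^b$. Each $Y_\alpha$ becomes an element of $\C\{s\}$, and each $\rho_\alpha$ becomes a Laurent series in $s$ of order at least $abq$.

The function $y-Y_\alpha$ divides $f$ in $\C\{s,v\}$, so it is a power of $s$ times a unit. Its logarithmic differential has therefore holomorphic coefficients in the frame $ds/s,\,dv$. By \eqref{eq:omega}, the coefficients of $\omega(\rho)/f$ in this frame have order at least $abq$ in $s$. Since $du/u=q\,ds/s$, we get $\nu_D(\omega(\rho)/f)\ge ab$.
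\end{proof}

\subsection{Local expression at the strict transform}
Let $Q$ be the point where $E_0$ meets the strict transform of $C_1$. The strict transform of $x=0$ does not pass through $Q$. Hence there are coordinates $(u,v)$ at $Q$ with
$$
x=u^{n_1},\qquad f=u^Nv,
$$
and such that $u$ restricts to the parameter $t$ on $v=0$. Take $\omega=A\,dx+B\,dy\in\Omega^1[C]$. As $v=0$ is invariant, we can write
\begin{equation}\label{eq:local}
\frac{\omega}{f}=P\,\frac{du}{u}+R\,\frac{dv}{v},\qquad P,R\in\C\{u,v\}[u^{-1}].
\end{equation}
Then $\nu_{E_0}(\omega)=N+\min\{\nu_{E_0}(P),\nu_{E_0}(R)\}$. We put $P_0=P(u,0)$ and $R_0=R(u,0)$. For a second form $\tilde\omega$ we use the same letters with a tilde.

\begin{lemma}\label{lem:local}
The series $R_0$ is the first component of $\res(\omega)$. If $\omega,\tilde\omega$ is a Saito basis, then $\ord(P_0\tilde R_0-\tilde P_0R_0)=1-c_1$.
\end{lemma}

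\begin{proof}
From $dx\wedge dv/v=dx\wedge df/f$ we get $dx\wedge\omega=R\,dx\wedge df$, that is, $R=B/f_y$. For a Saito basis we have
$$
\frac{\omega\wedge\tilde\omega}{f^2}=\frac U{f_y}\,dx\wedge\frac{df}f=\frac{n_1Ux}{f_y}\,\frac{du}u\wedge\frac{dv}v .
$$
We conclude by the classical formula $\nu_{C_1}(f_y)=c_1+n_1-1$ (see \cite{Wall}).
\end{proof}

\begin{corollary}\label{cor:equality}
Let $C$ be a branch and $D=D_C$. Then $\nu_D(\omega(\rho))=N+\ord\rho$ for every $\rho\in\RR$. For $\omega\in\Omega^1[C]$ and $j\ge0$, we have
$$
\nu_D(\omega)=N-j\quad\Longleftrightarrow\quad\ord\res(\omega)=-j .
$$
\end{corollary}

\begin{proof}
Here $D=E_0$ and $\nu_D(x)=n$. Proposition~\ref{prop:lower} gives $\nu_D(\omega(\rho))\ge N+\ord\rho$. The opposite inequality follows from $\nu_D(R)\le\ord R_0=\ord\rho$. For the last assertion, put $\rho=\res(\omega)$ and write $\omega=\omega(\rho)+f\eta$ with $\eta\in\Omega^1$. It suffices to note that $\nu_D(f\eta)>N$.
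\end{proof}

\section{Standard Bases and Saito Bases}\label{sec:saito}

\subsection{The closed formula}
Let $\rho^*$ be as in Lemma~\ref{lem:dual}, and let $\Pi$ be the set of poles of the nonzero elements of $\OO\rho^*$. Explicitly, $\Pi$ consists of the pairs
$$
\max\nolimits_\prec\{(\gamma_i-\sigma_i,\,i) : \sigma_i<\infty\},\qquad\sigma\in\Gamma,\ \sigma\ne(\infty,\dots,\infty).
$$
Thus $\Pi$ depends only on $\Gamma$ and $\Lambda$.

\begin{theorem}\label{th:formula}
Let $C$ be a singular reduced plane curve. The set $G\setminus\Pi$ is not empty. Put $g=\max G$ and $\tilde g=\max(G\setminus\Pi)$. Any two forms of $\Omega^1[C]$ whose residues have poles $g$ and $\tilde g$ are a Saito basis. In particular, the forms
$$
\omega(\rho^{g}),\qquad\omega(\rho^{\tilde g})
$$
given by \eqref{eq:rhop} and \eqref{eq:omega} are a Saito basis of $C$.
\end{theorem}

\begin{proof}
Let $\rho\in\RR$. As long as $\pol(\rho)\in G\cap\Pi$, we can lower the pole by subtracting an element of $\OO\rho^*$. Since $G$ is finite, Lemma~\ref{lem:gaps} gives
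\begin{equation}\label{eq:division}
\rho=h\rho^*+\rho',\qquad\text{with }h\in\OO\text{ and either }\pol(\rho')\in G\setminus\Pi\text{ or }\rho'\in t\Ob .
\end{equation}
If $G\setminus\Pi$ were empty, \eqref{eq:mR} would give $\RR=\OO\rho^*+\mm\RR$, contradicting Corollary~\ref{cor:dimtwo}. So $\tilde g$ exists.

By Lemma~\ref{lem:gaps}, $g$ is the greatest pole of an element of $\RR$. By Lemma~\ref{lem:dual} we have $g=\pol(\rho^*)\in\Pi$, so that $\tilde g\prec g$.

We claim that no element of $\mm\RR$ has pole $g$ or $\tilde g$. For $g$ this follows from \eqref{eq:pol}. In \eqref{eq:division} we have $\pol(\rho')\preceq\tilde g$. Hence, by \eqref{eq:pol}, every element of $\mm\RR$ has the form $h\rho^*+\rho''$ with $\pol(\rho'')\prec\tilde g$. If its pole were $\tilde g$, we would get $\tilde g=\pol(h\rho^*)\in\Pi$, which is false. The claim is proved.

Take two forms as in the statement. A nontrivial linear combination of their residues, with constant coefficients, has pole $g$ or $\tilde g$. So the forms are independent in the two-dimensional space $\Omega^1[C]/\mm\,\Omega^1[C]$. By Nakayama's lemma they are a basis.
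\end{proof}

Note that the forms $\omega(\rho^g)$ and $\omega(\rho^{\tilde g})$ are polynomial whenever the series $y_i(t)$ are.

\subsection{A criterion for detecting Saito bases}

\begin{lemma}\label{lem:criterion}
Let $D$ be a divisor, and let $\omega,\tilde\omega$ be a Saito basis with $\nu_D(\omega)=T<\tilde T=\nu_D(\tilde\omega)$. If $\tilde T-T\notin\nu_D(\OO)$, then $D$ detects Saito bases, with critical values $(T,\tilde T)$.
\end{lemma}

\begin{proof}
Write an element of $\Omega^1[C]$ as $\eta=h\omega+\tilde h\tilde\omega$. By hypothesis $\nu_D(h\omega)\ne\tilde T$. There are three cases.
\begin{enumerate}
\item[a)] If $h$ is a unit, then $\nu_D(\eta)=T$.
\item[b)] If $h\in\mm$ and $\tilde h$ is a unit, then $\nu_D(\eta)=\min\{\nu_D(h\omega),\tilde T\}$, and so $T<\nu_D(\eta)\le\tilde T$.
\item[c)] If $h,\tilde h\in\mm$, then either $\nu_D(\eta)>\tilde T$ or $\nu_D(\eta)=\nu_D(h\omega)$. In both situations $\nu_D(\eta)\notin\{T,\tilde T\}$.
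\end{enumerate}
A form of order $T$ is thus in case a), and a form of order $\tilde T$ is in case b). The matrix expressing such a pair in terms of $\omega,\tilde\omega$ is triangular and invertible modulo $\mm$, so the pair is a Saito basis. Finally, a member of a Saito basis is never in case c), so its order lies between $T$ and $\tilde T$.
\end{proof}

\subsection{The irreducible case}

\begin{proof}[Proof of Theorem~\ref{th:branch}]
For $r=1$ we identify the pair $(k,1)$ with $k$. Then $G=\Z_{\ge0}\setminus\Lambda$ and $\Pi$ is the set of integers $j$ with $\gamma-j\in\Gamma$. Hence $g=\gamma$ and $\tilde g=\tilde\gamma\ge0$. By Theorem~\ref{th:formula}, the forms $\omega=\omega(\rho^\gamma)$ and $\tilde\omega=\omega(\rho^{\tilde\gamma})$ of \eqref{eq:introformula} are a Saito basis. By Corollary~\ref{cor:equality}, their orders at $D=D_C$ are $N-\gamma<N-\tilde\gamma$.

Suppose that $\nu_D(h)=\gamma-\tilde\gamma$ for some $h\in\OO$. Then $\nu_D(h\omega)=N-\tilde\gamma$, and Corollary~\ref{cor:equality} gives $\ord(h\rho^\gamma)=-\tilde\gamma$. This means that $\gamma-\tilde\gamma=\nu_C(h)\in\Gamma$, a contradiction. So Lemma~\ref{lem:criterion} applies.
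\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{th:reduced}]
Put $\delta=\gamma-\hat\gamma$ and $\gamma^*=c_1-1-\gamma$, so that $\gamma^*\le\hat\gamma$. We divide the proof into four steps.

\smallskip
\emph{Step 1: a uniform bound.} By Lemma~\ref{lem:dual} and the choice of $C_1$, every $\rho\in\RR$ satisfies $\ord\rho_i\ge-(\gamma/n_1)\,n_i$ for all $i$. Proposition~\ref{prop:lower} gives $\nu_{E_0}(\omega(\rho))\ge N-\gamma$. The same bound holds on $f\Omega^1$, because $\gamma\ge0$. By Proposition~\ref{prop:interpolation}, the coefficients in \eqref{eq:local} satisfy
\begin{equation}\label{eq:uniform}
P,R\in u^{-\gamma}\,\C\{u,v\}\qquad\text{for every }\omega\in\Omega^1[C].
\end{equation}

\smallskip
\emph{Step 2: choice of a basis.} Take a Saito basis $\omega,\tilde\omega$, for instance that of Theorem~\ref{th:formula}. Its residues generate $\RR$, so by Lemma~\ref{lem:dual} we may assume that $\ord R_0=-\gamma$. By \eqref{eq:uniform}, the quotient $\kappa=P_0/R_0$ is holomorphic. Lemma~\ref{lem:local} gives
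\begin{equation}\label{eq:Delta}
\tilde P_0=\kappa\tilde R_0+\Delta,\qquad\ord\Delta=-\gamma^* .
\end{equation}
By \eqref{eq:uniform} we get $\gamma^*\le\gamma$, and hence $\hat\gamma\le\gamma$. The series $\kappa$ and $\Delta$ do not change when we add to $\tilde\omega$ an element of $\OO\omega$.

Suppose that $\ord\tilde R_0=-j$ with $j>\hat\gamma$. Then $j\notin\Lambda^1$ by Lemma~\ref{lem:dual}, so $\gamma-j\in\Gamma^1$ by the definition of $\hat\gamma$. We can thus raise $\ord\tilde R_0$ by adding to $\tilde\omega$ an element of $\OO\omega$. After finitely many steps $\ord\tilde R_0\ge-\hat\gamma$, and then $\ord\tilde P_0\ge-\hat\gamma$ by \eqref{eq:Delta}. We claim that
\begin{equation}\label{eq:second}
\min\{\ord\tilde P_0,\ord\tilde R_0\}=-\hat\gamma .
\end{equation}
If $\hat\gamma=\gamma^*$, this follows from \eqref{eq:Delta}. Otherwise $\hat\gamma\notin\Lambda^1$ and $\delta\notin\Gamma^1$. By Lemma~\ref{lem:dual}, some element of $\OO R_0+\OO\tilde R_0$ has order $-\hat\gamma$, whereas no element of $\OO R_0$ has that order. Hence $\ord\tilde R_0=-\hat\gamma$.

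\smallskip
\emph{Step 3: the divisors $E_k$ and $F_k$.} Let $k>\delta$. The divisor $E_k$ is given by $u=0$ in the chart $v=u^kv_k$, where
$$
f=u^{N+k}v_k,\qquad\frac\omega f=(P+kR)\,\frac{du}u+R\,\frac{dv_k}{v_k}.
$$
Let $v_k=b\neq 0$ be the point of $E_k$ used to define $F_k$, and put $w=v_k-b$. Then $\nu_{F_k}$ is the monomial valuation with $\nu_{F_k}(u)=2$ and $\nu_{F_k}(w)=1$. The order of a form at $F_k$ is read in the frame $du/u,\,dw/w$, and $dv_k/v_k=\frac{w}{b+w}\,dw/w$.

By \eqref{eq:uniform}, the differences $P-P_0$ and $R-R_0$ lie in $u^{-\gamma}v\,\C\{u,v\}$. So their orders are at least $k-\gamma\ge1-\hat\gamma$ at $E_k$, and at least $2-2\hat\gamma$ at $F_k$. For any form in $\Omega^1[C]$ we obtain
\begin{align}
\nu_{E_k}(\omega)&=N+k+\min\{\ord P_0,\ \ord R_0\},\label{eq:Ek}\\
\nu_{F_k}(\omega)&=2(N+k)+\min\{2\ord(P_0+kR_0),\ 2\ord R_0+1\},\label{eq:Fk}
\end{align}
provided that the minimum is at most $-\hat\gamma$ in \eqref{eq:Ek}, and at most $1-2\hat\gamma$ in \eqref{eq:Fk}. In the same way, a function $h\in\OO$ is congruent modulo $v$ to its restriction to $C_1$. Therefore
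\begin{equation}\label{eq:functions}
\nu_{E_k}(\OO)\cap[0,k)\subset\Gamma^1,\qquad\nu_{F_k}(\OO)\cap[0,2k)\subset2\Z .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:second} and \eqref{eq:Ek}, the basis of Step 2 has orders $T$ and $\tilde T$ at $E_k$. If $\delta\notin\Gamma^1$, then $\tilde T-T=\delta$ is positive and, by \eqref{eq:functions}, it is not in $\nu_{E_k}(\OO)$. Lemma~\ref{lem:criterion} gives all the assertions in this case.

Assume now that $\delta\in\Gamma^1$, which forces $\hat\gamma=\gamma^*$. We have $\sa_{E_k}(C)=T$, since the forms $\omega,\tilde\omega$ generate $\Omega^1[C]$. For any Saito basis, the determinant of Lemma~\ref{lem:local} has order $-\gamma-\hat\gamma$, and its entries have order at least $-\gamma$. So each member of that basis satisfies $\min\{\ord P_0,\ord R_0\}\le-\hat\gamma$. By \eqref{eq:Ek} we get $\tsa_{E_k}(C)=\tilde T$.

Finally, return to the basis of Step 2 and suppose that $k\ne-\kappa(0)$. This excludes at most one value of $k$. We have
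$$
P_0+kR_0=(\kappa+k)R_0,\qquad\tilde P_0+k\tilde R_0=(\kappa+k)\tilde R_0+\Delta ,
$$
where $\kappa+k$ is a unit. By \eqref{eq:Fk}, $\nu_{F_k}(\omega)=2T$. Take $h\in\OO$ with $\nu_{C_1}(h)=\delta$. Adding to $\tilde\omega$ a constant multiple of $h\omega$, we can prescribe the coefficient of $u^{-\hat\gamma}$ in $\tilde R_0$. We choose it so that $\ord(\tilde P_0+k\tilde R_0)>-\hat\gamma$. This coefficient is not zero, because $\ord\Delta=-\hat\gamma$. Now \eqref{eq:Fk} gives $\nu_{F_k}(\tilde\omega)=2\tilde T+1$. The difference $2\delta+1$ of the two orders is odd and smaller than $2k$. We conclude by \eqref{eq:functions} and Lemma~\ref{lem:criterion}.
\end{proof}

\section{Discrete Analytic Invariants}\label{sec:invariants}

\subsection{Branches}
For a branch, the set of all the divisorial orders at $D_C$ carries exactly the same information as $\Lambda$.

\begin{corollary}
For a singular branch $C$ we have
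$$
\{\nu_{D_C}(\omega) : 0\ne\omega\in\Omega^1[C]\}=\{N-j : j\in\Z\setminus\Lambda\}.
$$
Moreover, $\gamma+\tilde\gamma\ge\mu(C)-1$, and hence $\hat\gamma=\tilde\gamma$.
\end{corollary}

\begin{proof}
The equality follows from Lemma~\ref{lem:dual} and Corollary~\ref{cor:equality}; note that both sides contain all the integers greater than $N$. For a basis with the critical values, $P_0$ and $R_0$ have order at least $-\gamma$, while $\tilde P_0$ and $\tilde R_0$ have order at least $-\tilde\gamma$. Lemma~\ref{lem:local} gives the inequality.
\end{proof}

For a cusp with Puiseux pair $(n,m)$, comparing Theorem~\ref{th:branch} with \cite[Theorem 1.2]{CCS} gives $t_{s+1}=nm-\gamma$ and $\tilde t_{s+1}=nm-\tilde\gamma$. Here is an example with two Puiseux pairs.

\begin{example}
Take $\phi(t)=(t^4,t^6+t^7)$, so that $f=(y^2-x^3)^2-4x^5y-x^7$. The semigroup is $\langle4,6,13\rangle$ and $N=26$. The finite differential values are $4,6,8$ and all the integers $\ge10$. Thus $\gamma=9$ and $\tilde\gamma=7$, and the critical values are $(17,19)$. From $\psi^4=t^4$, $\psi^6=t^6+\frac76t^7$ and $\psi^8=t^8$ we get $\rho^9=t^{-9}$ and $\rho^7=t^{-7}-\frac76t^{-6}$. Formula \eqref{eq:introformula} gives
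\begin{align*}
\omega(\rho^9)&=(x^3-13y^2-7x^2y)\,dx+4(2xy+x^3)\,dy,\\
6\,\omega(\rho^7)&=(49xy^2-72x^2y+13x^4)\,dx+4(13x^3-y^2-7x^2y)\,dy .
\end{align*}
The exterior product of these two forms is $52f\,dx\wedge dy$.
\end{example}

\subsection{The minimal reduction of a reducible curve}

\begin{remark}\label{rk:smooth}
Assume that all the branches of $C$ are smooth. Let $D$ be a divisor of the minimal reduction, or one of the $E_k$. Then $\nu_D(x)=1$. If $\omega,\tilde\omega\in\Omega^1[C]$ have orders $T\le\tilde T$, so do $\omega$ and $x^{\tilde T-T}\omega$, which are not a basis. Hence $D$ does not detect Saito bases, whatever the critical values. This is why the divisors $F_k$ are needed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
For $\epsilon\in\{0,1\}$ put $z=x^2-y^3$, $H=x^2+\epsilon xy$ and $\lambda=21/20$. Consider the vector field and the $1$-form
\begin{gather*}
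X=x(3y^6+zH)\,\partial_x+y(2y^6+\lambda zH)\,\partial_y,\\
\omega_\epsilon=X(x)\,dy-X(y)\,dx=y^6(3x\,dy-2y\,dx)+zH(x\,dy-\lambda y\,dx).
\end{gather*}
The cusp $C''=(z=0)$, parametrized by $(t^3,t^2)$, is invariant. The substitution $x=t^{20}$, $y=t^{21}w$ gives
$$
X=t^{81}U\,\partial_t+(2-3\lambda)\,t^{126}w^7\,\partial_w ,
$$
where $U$ is a unit at $(t,w)=(0,1)$. The integral curve of $t^{-81}X$ through this point yields an invariant cusp $C'=(t^{20},t^{21}+\cdots)$, which depends on $\epsilon$. Let $C^\epsilon=C'\cup C''$. The two branches are transverse, so $C^0$ and $C^1$ are equisingular. For $\eta\in\Omega^1$ we have
\begin{equation}\label{eq:shift}
\nu_{C'}(\eta(X))=\nu_{C'}(\eta)+80 .
\end{equation}

\smallskip
\emph{Step 1: a family of ideals.} For $l\ge2$ put
$$
\Omega(l)=\{\eta\in\Omega^1 : \nu_{C''}(\eta)\ge l\},\qquad J_l=\{\eta(X) : \eta\in\Omega(l)\}.
$$
Adding up the intersection numbers of the factors, we see that $J_2=(X(x),X(y))$ has colength $1+6+4+24=35$. The kernel of $\eta\mapsto\eta(X)$ is $\OO\omega_\epsilon$, which is contained in $\Omega(l)$. The finite differential values of $C''$ are the integers $\ge2$, so $\dim\Omega^1/\Omega(l)=l-2$. Hence $J_l$ has colength $33+l$.

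We give $x$ and $y$ the weights $20$ and $21$, and compute the ideal $I_l$ generated by the initial forms of the elements of $J_l$. Evaluating $3x\,dy-2y\,dx$ and $dz$ on $X$, we find in $J_l$ the functions
$$
h_1=xyzH,\qquad h_2=z\big(6y^6+H(2x^2-3\lambda y^3)\big).
$$
Therefore $J_l$ also contains
\begin{gather*}
h_3=\tfrac13(yh_2-2xh_1)=y^4z(2y^3-\lambda H),\qquad
h_4=\tfrac12(xh_3+\lambda y^3h_1)=xy^7z,\\
h_5=\tfrac12\big(y^3h_3+\lambda(x+\epsilon y)h_4\big)=y^{10}z .
\end{gather*}
Up to constants, the initial forms of $h_1,\dots,h_5$ are $x^5y$, $x^6$, $x^4y^4$, $x^3y^7$ and $x^2y^{10}$.

Put $i=\lfloor l/2\rfloor-1$ and $j=\lceil l/2\rceil-1$, so that $i+j=l-2$. The ideal $J_l$ contains $y^aX(x)$ for $a\ge i$ and $y^bX(y)$ for $b\ge j$. Up to constants, their initial forms are $x^5y^a$ and $x^4y^{b+1}$. Moreover,
\begin{align*}
y^aX(x)-y^{a-1}h_1&=3xy^{a+6} &&(a\ge1),\\
y^bX(y)+y^{b-3}h_3&=2x^2y^{b+4} &&(b\ge3),\\
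x^2y^{b+4}-y^{b-6}h_5&=y^{b+7} &&(b\ge6).
\end{align*}
Thus $I_l$ contains $x^6$ and the monomials $x^ay^{e_a}$, $0\le a\le5$, where
\begin{gather*}
e_0=\max\{j,6\}+7,\qquad e_1=\max\{i,1\}+6,\qquad e_2=\min\{\max\{j,3\},6\}+4,\\
e_3=7,\qquad e_4=\min\{j,3\}+1,\qquad e_5=\min\{i,1\}.
\end{gather*}
We have $e_1+e_5=i+7$ and $e_0+e_2+e_4=j+21$. So $\sum e_a=33+l$, which is the colength of $J_l$ and hence of $I_l$. It follows that these seven monomials generate $I_l$. In particular, $I_l$ does not depend on $\epsilon$.

\smallskip
\emph{Step 2: the differential values.} We claim that the finite values $\nu_{C'}(h)$, $h\in J_l$, are exactly the weights of the monomials of $I_l$. If the initial form of $h$ is a monomial, then $\nu_{C'}(h)$ is its weight. This gives one inclusion. It also gives the other one for values below $420$, since distinct monomials of weight less than $420$ have distinct weights. If $s\ge420$, then $s-40=20a+21b$ with $a,b\ge0$, and necessarily $a\ge4$ or $b\ge10$. So $s$ is the weight of $x^{a+2}y^b$, which is a multiple of $x^6$ or of $x^2y^{10}$. The claim follows.

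By \eqref{eq:shift}, the finite values $\nu_{C'}(\eta)$, $\eta\in\Omega(l)$, do not depend on $\epsilon$. They determine the codimension in $\Omega^1$ of each space
$$
\Omega(s,l)=\{\eta\in\Omega(l) : \nu_{C'}(\eta)\ge s\}.
$$
A finite pair $(s,l)$ is a differential value of $C^\epsilon$ if and only if $\Omega(s,l)$ differs from both $\Omega(s+1,l)$ and $\Omega(s,l+1)$, because a vector space is never the union of two proper subspaces. By the first inclusion in \eqref{eq:sandwich}, the finite pairs determine those with an infinite coordinate. Hence $C^0$ and $C^1$ have the same set of differential values.

\smallskip
\emph{Step 3: the Saito multiplicities.} We apply Theorem~\ref{th:branch} to the branch $C'$. Its semigroup $\Gamma'=\langle20,21\rangle$ is symmetric: $s\in\Gamma'$ if and only if $379-s\notin\Gamma'$. We have $I_2=(x^5,x^4y,xy^7,y^{13})$. So the greatest integer outside $\nu_{C'}(J_2)$ is $379$, and the greatest element of $\Gamma'$ outside $\nu_{C'}(J_2)$ is $252$, the weight of $y^{12}$. By \eqref{eq:shift} we get $\gamma=299$ and $\tilde\gamma=172$. Since $N=420$, the critical values of $C'$ are $(121,248)$.

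Now $\nu_{D_{C'}}(\omega_\epsilon)=121$. Hence $\Omega^1[C']$ has a basis $\omega_\epsilon,\tilde\omega$ with $\nu_{D_{C'}}(\tilde\omega)=248$. In the frame $dx/x,\,dy/y$, every monomial $x^ay^b$ of $\tilde\omega$ satisfies $20a+21b\ge248$, and so $a+b\ge12$. The divisor $D=D_{C''}$ is monomial, with $\nu_D(x)=3$ and $\nu_D(y)=2$. Therefore $\nu_D(\tilde\omega)\ge24$, whereas $\nu_D(\omega_\epsilon)=17-\epsilon$. Since $\omega_\epsilon\in\Omega^1[C^\epsilon]\subset\Omega^1[C']$, the least order at $D$ of an element of $\Omega^1[C^\epsilon]$ is $17-\epsilon$. That is,
$$
\sa_D(C^0)=17,\qquad\sa_D(C^1)=16 .
$$

Let $D_k$ be the divisor obtained after $k$ more blowing-ups along $C''$. Take coordinates $(u,v)$ such that $D=(u=0)$ and the strict transform of $C''$ is $v=0$. A form $\eta$ leaving $C''$ invariant is written $v\,(a\,du/u+b\,dv/v)$ with $a,b$ holomorphic, so $\nu_{D_k}(\eta)\ge\nu_D(\eta)+k$. This gives $\sa_{D_k}(C^0)\ge17+k$. It also shows that the first summand $y^6(3x\,dy-2y\,dx)$ of $\omega_1$ has order at least $17+k$ at $D_k$. For $\epsilon=1$, the functions $x,y,H,z$ are units times $u^3,u^2,u^5,u^6v$ respectively, and $dy/y-\lambda\,dx/x$ equals $(2-3\lambda)\,du/u$ plus a holomorphic form. So the second summand of $\omega_1$ has order $16+k$ at $D_k$. We conclude that $\sa_{D_k}(C^1)\le16+k<\sa_{D_k}(C^0)$.
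\end{proof}

\end{document}
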